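\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\sat}[1]{\operatorname{sat}_t(n,\mathfrak{R}(#1))}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the classification of rainbow saturation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sat{H}$ be the least number of edges in a $t$-edge-coloured graph on $n$ vertices which has no rainbow copy of $H$, but acquires one whenever a missing edge is added in any of the $t$ colours. Gir\~ao, Lewis and Popielarz found the order of this function, for all $t\ge e(H)$, for a class of connected graphs that includes all those of minimum degree at least two. We give a short, self-contained proof of their theorem. The main upper bounds come from one deterministic construction, in which any rainbow copy of $H$ would fold onto a contraction of $H$. The proof also covers odd cliques with a rotated edge, which answers a question from their paper.
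\end{abstract}

\maketitle

\section{Introduction}

Saturation problems ask how sparse a maximal $H$-free graph can be. They go back to Zykov~\cite{Z} and to Erd\H{o}s, Hajnal and Moon~\cite{EHM}, and K\'aszonyi and Tuza~\cite{KT} showed that on $n$ vertices $O(n)$ edges always suffice. Hanson and Toft~\cite{HT} carried the problem over to edge-coloured graphs, and Barrus, Ferrara, Vandenbussche and Wenger~\cite{BFVW} introduced the rainbow version considered here.

Colour the edges of a graph $G$, not necessarily properly, with colours from $[t]=\{1,\dots,t\}$. A subgraph is \emph{rainbow} if its edges have distinct colours. We call $G$ \emph{$\mathfrak R(H)$-saturated} if it has no rainbow copy of $H$, but adding any non-edge in any colour of $[t]$ produces one. The least number of edges in such a graph on $n$ vertices is denoted by $\sat{H}$.

This function need not be linear. It was shown in~\cite{BFVW} to be quadratic for stars, and conjectured there to have order $n\log n$ for cliques. The conjecture was proved independently by Ferrara et al.~\cite{F+}, by Kor\'andi~\cite{K}, and by Gir\~ao, Lewis and Popielarz~\cite{GLP}, who obtained it as part of a general classification. Our purpose is to give a simpler proof of that whole classification.

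A vertex is \emph{conical} if it is adjacent to all other vertices, and an edge is \emph{pendant} if it contains a leaf. To form \emph{$K_r$ with a rotated edge}, delete an edge $xw$ from $K_r$ and join $x$ to a new vertex $y$.

\begin{theorem}\label{thm:class}
Fix a connected graph $H$ with at least three vertices, and an integer $t\ge e(H)$. Then $\sat{H}$ is
\begin{enumerate}
\item $\Theta(n^2)$ when $H$ is a star;
\item $\Theta(n\log n)$ when $H$ is not a star and has a conical vertex;
\item $\Theta(n\log n)$ when each edge of $H$ lies in a triangle;
\item $\Theta(n)$ when some non-pendant edge of $H$ lies in no triangle;
\item $\Theta(n)$ when $H$ is $K_r$ with a rotated edge, where $r\ge4$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2]{GLP}, except that item (5) is proved there only for even $r$. The odd case is \cite[Question~1]{GLP}, and we know of no earlier solution. With one more short construction we also recover their general upper bound \cite[Theorem~1]{GLP}.

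\begin{theorem}\label{thm:general}
If $H$ has no isolated vertices and is not a star, then $\sat{H}=O(n\log n)$ for every $t\ge e(H)$.
\end{theorem}

The main simplification is in the upper bounds for items (2)--(4). In~\cite{GLP}, item (4) rests on a six-part structural lemma, followed by one argument for an edge in a cycle and another for a bridge. Items (2) and (3) use a second, random, construction and a third argument. We keep the building blocks and recolouring rule of~\cite{GLP}, but treat all these cases together. In our construction, a rainbow copy of $H$ would turn into the contraction $H/xy$ on identifying two neighbours of a vertex that separates them. If $xy$ is in a triangle, the numbers of edges disagree. Otherwise, for a suitable $xy$, the numbers of non-pendant edges outside triangles disagree. Cycles and bridges play no part. The vertex count and the choice of an endpoint of largest degree are adapted from~\cite{GLP}. Describing such a construction through $H/xy$, and using the extra edge lost when $xy$ is in a triangle, are ideas from the work of Behague, Johnston, Letzter, Morrison and Ogden~\cite{BJLMO} on an unbounded palette.

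The lower bounds in items (1)--(3) come from one lemma, whose exchange argument is taken from~\cite{GLP}. As in~\cite{F+,GLP,K}, the logarithm arises from the method of Hansel~\cite{H} and of Katona and Szemer\'edi~\cite{KS}, and our version is closest to those in~\cite{F+,K}. Each of the three earlier proofs needs a further step to deal with adjacent vertices: an auxiliary cover, a clique estimate, or a degree threshold. We replace this step by one extra letter in the alphabet.

For item (5) we follow~\cite{GLP} in taking disjoint copies of a fixed coloured graph. Theirs is built from a $1$-factorization of $K_r$, which forces $r$ to be even. For $r\ge5$ we use instead the subsets of $[r]$, with edges coloured by symmetric difference. Colourings of this kind are a familiar source of examples in rainbow problems; see, for instance,~\cite{MM}.

\section{Organization and notation}

Section~\ref{sec:lower} contains the lower bounds for Theorem~\ref{thm:class}, and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:disc} is needed only for Theorem~\ref{thm:general}. We assemble both theorems in Section~\ref{sec:deduce}, and describe what remains open in Section~\ref{sec:remarks}. The proofs use no results from other papers.

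Throughout, $H$ is fixed, $m=e(H)\le t$, and $n$ is large. Logarithms without a subscript have base $2$. We write $c(uv)$ for the colour of $uv$, and say that a vertex \emph{sees} the colours of its edges. A non-edge is \emph{saturated} if adding it in any colour of $[t]$ creates a rainbow $H$. Our constructions use at most $m$ colours, which we name as convenient and regard as elements of $[t]$.

Suppose that $G$ has $n$ vertices and no rainbow $H$, and that every non-edge disjoint from a set $K\subseteq V(G)$ is saturated. Add coloured edges for as long as this is possible without creating a rainbow $H$. Every added edge meets $K$, so
\begin{equation}\label{eq:complete}
\sat{H}\le e(G-K)+|K|n.
\end{equation}

\section{Lower bounds}\label{sec:lower}

In this section $H$ is connected with at least three vertices, and $G$ is an $\mathfrak R(H)$-saturated graph on $n$ vertices. Joining two isolated vertices cannot create a copy of $H$. Hence $G$ has at most one isolated vertex, and
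\begin{equation}\label{eq:linear}
e(G)\ge (n-1)/2.
\end{equation}

\begin{lemma}\label{lem:separate}
Suppose that $H$ has a conical vertex, or that each edge of $H$ lies in a triangle. If two non-adjacent vertices $u,v$ of $G$ see a common colour, then $H$ contains a triangle, and $u,v$ have a common neighbour $w$ with $c(uw)\ne c(vw)$.
\end{lemma}

\begin{proof}
Add $uv$ in the common colour $i$, creating a rainbow copy $W$ of $H$. It is enough to show that $uv$ lies in a triangle of $W$. If it does not, then by the hypothesis on $H$ one of its ends, say $u$, is conical in $W$, and the other is a leaf. Take an edge $uv'$ of $G$ of colour $i$. We have $v'\notin V(W)$, since otherwise $W$ would contain both $uv$ and $uv'$. Replacing $v$ by $v'$ now gives a rainbow $H$ in $G$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
If $H$ is a star, then $e(G)=\Omega(n^2)$. If $H$ has a conical vertex, or each edge of $H$ lies in a triangle, then
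\[
e(G)\ge \tfrac12\, n\log_{t+1}n-n.
\]
\end{theorem}

\begin{proof}
Some colour is seen by at least $(n-1)/t$ vertices. When $H$ is a star, these vertices form a clique by Lemma~\ref{lem:separate}, which proves the first statement.

For the second, give the vertices independent uniform labels from $\{0,1,\dots,t\}$. Call $u$ \emph{chosen} if $u$ has label $0$ and each neighbour $w$ of $u$ has label $c(uw)$. Two chosen vertices are non-adjacent, and any common neighbour is joined to both in the same colour. By Lemma~\ref{lem:separate} they see no common colour. Allowing for one isolated vertex, at most $t+1$ vertices are chosen. Taking expectations and using convexity,
\[
t+1\ \ge\ \sum_{u\in V(G)}(t+1)^{-d(u)-1}\ \ge\ n\,(t+1)^{-2e(G)/n-1},
\]
which rearranges to the stated bound.
\end{proof}

\section{Upper bounds for connected graphs}\label{sec:upper}

\subsection{Graphs with a non-pendant edge}

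Let $H$ have a non-pendant edge and no isolated vertices; connectivity is not needed here. Call an edge \emph{thin} if it is non-pendant and lies in no triangle. If $H$ has a thin edge, choose one, $xy$, so that $d(x)$ is the largest degree of any endpoint of a thin edge. Otherwise let $xy$ be any non-pendant edge, which then lies in a triangle.

The graph $G$ will consist of an independent set $L$ with several \emph{pages} attached to it. First we choose $q$ pairs $(X,Y)$ of subsets of $L$.
\begin{itemize}
\item If $xy$ is thin, let $q=1$ and take the pair $(L,L)$.
\item Otherwise let $q=\lceil\log n\rceil$, and give the vertices of $L$ distinct binary strings of length $q$. For each position, let $X$ and $Y$ consist of the vertices with digit $0$ and digit $1$, respectively.
\end{itemize}
For each of these pairs and each $e\in E(H)$, form a page as follows. Take a new copy of $H-x-y$. Join every vertex of $X$ to the copies of the neighbours of $x$, and every vertex of $Y$ to the copies of the neighbours of $y$. Each edge of the page is a copy of a unique edge $f\ne xy$ of $H$, because either $X\cap Y=\emptyset$ or $x,y$ have no common neighbour. Using $E(H)$ as the set of colours, give this edge colour $f$ if $f\ne e$, and colour $xy$ if $f=e$.

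The set $K=V(G)\setminus L$ has $qm(|H|-2)$ vertices, and we take $|L|=n-|K|$.

\begin{proposition}\label{prop:sat}
All pairs of vertices in $L$ are saturated non-edges.
\end{proposition}

\begin{proof}
Two vertices of $L$ can be named $u,v$ so that $u\in X$ and $v\in Y$ for one of our pairs. For each $e\in E(H)$, the corresponding page contains a rainbow $H-xy$ with colour set $E(H)\setminus\{e\}$, in which $u,v$ stand for $x,y$. Adding $uv$ in colour $e$, or in any colour outside $E(H)$, completes a rainbow $H$.
\end{proof}

\begin{proposition}\label{prop:free}
The graph $G$ has no rainbow copy of $H$.
\end{proposition}

\begin{proof}
Let $H'$ be the simple graph obtained from $H$ by contracting $xy$ to a vertex $z$. It has no isolated vertices. Sending $L$ to $z$, and every other vertex of $G$ to its original, gives a homomorphism $\varphi\colon G\to H'$.

Suppose that $W$ is a rainbow copy of $H$ in $G$. It uses all $m$ colours, so for each $f\ne xy$ it contains a copy of $f$ of colour $f$. Thus $\varphi$ maps $W$ onto all the edges, and hence all the vertices, of $H'$. Since $|W|=|H'|+1$, exactly one pair of vertices $a,a'$ of $W$ have the same image. In other words,
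\[
\text{$H'$ is obtained from $W$ by identifying $a$ with $a'$.}
\]
The edge of $W$ of colour $xy$ is a copy of some $e\ne xy$, and so is the edge of colour $e$. These two edges have the same image, so they are $ba$ and $ba'$ for some vertex $b$. They lie in different pages, because within a page all copies of $e$ have one colour. Hence $b\in L$, while $a,a'$ lie outside $L$ and in different pages. No other vertex of $W$ has image $z$, so $b$ is the only vertex of $W$ in $L$. Therefore
\begin{equation}\label{eq:cut}
\text{every path from $a$ to $a'$ in $W$ passes through their common neighbour $b$.}
\end{equation}
In particular $a,a'$ have no other common neighbour in $W$. The identification therefore merges only the edges $ba$ and $ba'$, it lowers no degree except that of $b$, and $e(H')=m-1$. Contracting an edge of a triangle loses at least two edges, so $xy$ must be thin.

Contracting a thin edge keeps the other edges distinct, keeps pendant edges pendant, and preserves every triangle. So $H'$ has fewer thin edges than $H$. We obtain a contradiction by showing that $\varphi$ maps the thin edges of $W\cong H$ to distinct thin edges of $H'$.

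We have
\[
d_W(b)=d_{H'}(z)+1=d_H(x)+d_H(y)-1>d_H(x).
\]
By the choice of $x$, no thin edge of $W$ contains $b$. A thin edge of $W$ is thus merged with no other edge, and its image is non-pendant. It remains to check that every triangle of $H'$ is the image of a triangle of $W$. Lifting its three edges to $W$ gives either a triangle or a path $auva'$. In the second case $b\in\{u,v\}$ by~\eqref{eq:cut}, and then $auv$ or $a'uv$ is the required triangle.
\end{proof}

Since $G-K$ has no edges, the two propositions and~\eqref{eq:complete} give the following.

\begin{theorem}\label{thm:upper}
If $H$ has a non-pendant edge and no isolated vertices, then
\[
\sat{H}\le m(|H|-2)\,n\lceil\log n\rceil .
\]
If moreover $H$ has a thin edge, then $\sat{H}\le m(|H|-2)\,n$. \qed
\end{theorem}

\subsection{Cliques with a rotated edge}

Write $K_r^-$ for $K_r$ with one edge deleted.

\begin{lemma}\label{lem:gamma}
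For each $r\ge4$ there is a finite graph $\Gamma$, edge-coloured with $\binom r2$ colours, in which
\begin{enumerate}
\item[(a)] each vertex lies in exactly one edge of each colour;
\item[(b)] each edge, and each rainbow $K_r^-$, is contained in a rainbow $K_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge5$. Take the subsets of $[r]$ as vertices, and join $U$ to $V$ in colour $U\sd V$ whenever $|U\sd V|=2$. Clearly (a) holds, and for each $Z\subseteq[r]$ the set $Q_Z=\{Z\sd\{i\}:i\in[r]\}$ spans a rainbow $K_r$.

Every rainbow clique, and in particular every edge, lies in some $Q_Z$. Indeed, after a translation $U\mapsto U\sd S$ we may assume that the clique contains $\emptyset$. Its other vertices are then pairwise intersecting $2$-sets. They do not include all of $\{i,j\},\{i,k\},\{j,k\}$, as the colour $\{i,j\}$ would appear twice. So they share an element $i$, and the clique lies in $Q_{\{i\}}$. Moreover, any three members of $Q_Z$ determine $Z$, as the set of elements belonging to at least two of them. A rainbow $K_r^-$ is the union of two rainbow cliques with $r-2\ge3$ common vertices, so it lies in a single $Q_Z$. This proves (b).

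For $r=4$ we use the $4\times4$ board, as in~\cite{GLP}. Label its cells by a Latin square on $[4]$. Join two cells with labels $i,j$ in colour $\{i,j\}$ if they share a row, and in colour $[4]\setminus\{i,j\}$ if they share a column. A cell labelled $i$ sees the three pairs containing $i$ in its row and the other three in its column, giving (a). Rows and columns are rainbow copies of $K_4$. Every edge and every triangle, and hence every $K_4^-$, lies in one of them, giving (b).
\end{proof}

\begin{theorem}\label{thm:rotated}
If $H$ is $K_r$ with a rotated edge and $r\ge4$, then $\sat{H}=O(n)$.
\end{theorem}

\begin{proof}
Let $G$ consist of disjoint copies of $\Gamma$ and a set $K$ of fewer than $|\Gamma|$ isolated vertices. Suppose that $G$ has a rainbow $H$, with deleted edge $xw$ and pendant edge $xy$. By (b), $xw$ is an edge of $G$ and has the one colour missing from the $K_r^-$. The edge $xy$ must have this colour too, contrary to (a).

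Now add a non-edge $uv$ in colour $i$, where $u\notin K$. Let $uw$ be the edge of $G$ at $u$ of colour $i$, or any edge of $G$ at $u$ if $\Gamma$ does not use $i$. By (b), $uw$ lies in a rainbow $K_r$ of $G$, and this clique does not contain $v$. Replacing $uw$ by $uv$ gives a rainbow $H$. As $e(G)\le mn/2$, the result follows from~\eqref{eq:complete}.
\end{proof}

\section{Upper bounds for disconnected graphs}\label{sec:disc}

Theorem~\ref{thm:upper} already applies to disconnected graphs, so only star forests remain. The second construction below extends the one given in~\cite{GLP} for two stars.

\begin{proposition}\label{prop:stars}
If $H$ is a disjoint union of $k\ge2$ stars, each with at least one edge, then $\sat{H}=O(n)$.
\end{proposition}

\begin{proof}
Let the smallest star have $s$ edges. If $s=1$, take $k-1$ disjoint rainbow stars, each using all colours of $[m]$. Let $K$ be their vertex set, and leave all other vertices isolated. This graph has no $k$ disjoint edges, so it has no copy of $H$. An edge of colour $i$ added outside $K$ serves as the smallest star, and the other components can be taken from our $k-1$ stars, using disjoint subsets of $[m]\setminus\{i\}$ as colours. Now apply~\eqref{eq:complete}.

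If $s\ge2$, let $K=\mathbb Z_{m-1}$, let $L$ be the set of remaining vertices, and use the colours $K\cup\{*\}$. Join each $j\in K$ to all of $L$ in colour $j$, to $j+1$ in colour $*$, and to $j+h$ in colour $j+h$ for $2\le h\le s-1$. No pair is joined twice, since $2(s-1)<m-1$. A rainbow star has at least as many vertices in $K$ as it has edges: either its centre is in $L$ and all its leaves are in $K$, or its centre is in $K$ and at most one leaf is in $L$. As $|K|<m$, there is no rainbow $H$.

Add an edge $uv$ of colour $i$ inside $L$. For any $J\subseteq K\setminus\{i\}$, we can form any star forest with $|J|+1$ edges, with its centres in $L$, from $uv$ and one edge at each vertex of $J$. Its colours are $J\cup\{i\}$. If $i\notin K$, taking $J=K$ gives a rainbow $H$. If $i\in K$, take $J=K\setminus\{i-1,i,\dots,i+s-2\}$ to obtain all components but the smallest. For that one, use the centre $i-1$, with leaves $i,\dots,i+s-2$ and an unused vertex of $L$. Its edges have exactly the $s$ remaining colours. Again~\eqref{eq:complete} applies.
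\end{proof}

\section{Deducing the main results}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:lower} gives the lower bounds in (1)--(3), and~\eqref{eq:linear} gives those in (4) and (5). The upper bound in (1) is trivial. In (2) and (3) the graph $H$ has a triangle, and so a non-pendant edge, while in (4) it has a thin edge. These three upper bounds therefore follow from Theorem~\ref{thm:upper}. The upper bound in (5) is Theorem~\ref{thm:rotated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $H$ has a non-pendant edge, apply Theorem~\ref{thm:upper}. Otherwise every component of $H$ is a star, and Proposition~\ref{prop:stars} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For graphs with a conical vertex, Theorem~\ref{thm:lower} raises the coefficient of $n\log n$ from the value $1/(4t^2)$ in~\cite{GLP} to $1/(2\log(t+1))$. For cliques, the bound of Kor\'andi~\cite{K} has a better coefficient than ours, and it is sharp for triangles.

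The following conjecture was made in~\cite{GLP} with odd cliques with a rotated edge excluded. By Theorem~\ref{thm:rotated}, that exclusion can be dropped.

\begin{conjecture}[Gir\~ao, Lewis and Popielarz]
If a connected graph $H$ has no conical vertex, and some edge of $H$ lies in no triangle, then $\sat{H}=O(n)$ for all $t\ge e(H)$.
\end{conjecture}

By \cite[Theorem~4]{GLP}, $\sat{H}=\Theta(n)$ whenever $t\ge|H|^2$ and $H$ is a connected graph with a pendant edge and no conical vertex, other than an odd clique with a rotated edge. Together with Theorem~\ref{thm:class}, this determines the order of $\sat{H}$ for every connected graph $H$ once $t\ge|H|^2$. Our arguments do not settle the conjecture for smaller palettes.

\begin{thebibliography}{99}

\bibitem{BFVW} M.~D. Barrus, M. Ferrara, J. Vandenbussche and P.~S. Wenger, \emph{Colored saturation parameters for rainbow subgraphs}, J. Graph Theory \textbf{86} (2017), 375--386.

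\bibitem{BJLMO} N. Behague, T. Johnston, S. Letzter, N. Morrison and S. Ogden, \emph{The rainbow saturation number is linear}, SIAM J. Discrete Math. \textbf{38} (2024); arXiv:2211.08589.

\bibitem{EHM} P. Erd\H{o}s, A. Hajnal and J.~W. Moon, \emph{A problem in graph theory}, Amer. Math. Monthly \textbf{71} (1964), 1107--1110.

\bibitem{F+} M. Ferrara, D. Johnston, S. Loeb, F. Pfender, A. Schulte, H.~C. Smith, E. Sullivan, M. Tait and C. Tompkins, \emph{On edge-colored saturation problems}, arXiv:1712.00163.

\bibitem{GLP} A. Gir\~ao, D. Lewis and K. Popielarz, \emph{Rainbow saturation of graphs}, J. Graph Theory \textbf{94} (2020); arXiv:1710.08025. Statement numbers refer to the arXiv version.

\bibitem{H} G. Hansel, \emph{Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables}, C. R. Acad. Sci. Paris \textbf{258} (1964), 6037--6040.

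\bibitem{HT} D. Hanson and B. Toft, \emph{Edge-colored saturated graphs}, J. Graph Theory \textbf{11} (1987), 191--196.

\bibitem{KT} L. K\'aszonyi and Zs. Tuza, \emph{Saturated graphs with minimal number of edges}, J. Graph Theory \textbf{10} (1986), 203--210.

\bibitem{KS} G. Katona and E. Szemer\'edi, \emph{On a problem of graph theory}, Studia Sci. Math. Hungar. \textbf{2} (1967), 23--28.

\bibitem{K} D. Kor\'andi, \emph{Rainbow saturation and graph capacities}, SIAM J. Discrete Math. \textbf{32} (2018); arXiv:1711.01047.

\bibitem{MM} M. Maamoun and H. Meyniel, \emph{On a problem of G. Hahn about coloured Hamiltonian paths in $K_{2^t}$}, Discrete Math. \textbf{51} (1984), 213--214.

\bibitem{Z} A.~A. Zykov, \emph{On some properties of linear complexes} (in Russian), Mat. Sbornik N.S. \textbf{24} (1949), 163--188.

\end{thebibliography}

\end{document}
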